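\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bq}{\mathbf q}
\newcommand{\rec}{r_{\mathrm{rec}}}
\newcommand{\dis}{r_{\mathrm{dist}}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}

\title{Shotgun assembly of random quadrangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the least radius $r$ for which a uniform planar quadrangulation with $n$ faces is determined by the multiset of its balls of radius $r$ is asymptotic to $\theta^{-1}\log n$, where $\cosh\theta=34+6\sqrt{33}$. This is half of the radius needed to make all rooted balls distinct.
\end{abstract}

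\section{Introduction}

The shotgun assembly problem, posed by Mossel and Ross~\cite{MR}, asks how large $r$ must be for a random graph to be recoverable from the unordered list of its balls of radius $r$. In this article we find the sharp threshold for the basic model of random planar geometry, the uniform quadrangulation of the sphere.

A planar map is a finite connected graph drawn without crossings on the sphere, two drawings being identified if they differ by an orientation-preserving homeomorphism. Multiple edges are allowed. The map is a quadrangulation if all its faces have degree $4$, and it is then bipartite. An oriented edge is called a dart. A map is rooted if one dart is distinguished, and pointed if one vertex is. The set $\cQ_n$ of rooted quadrangulations with $n$ faces was counted by Tutte~\cite{Tu2}:
\begin{equation}\label{count}
\#\cQ_n=\frac{2\cdot 3^n}{(n+1)(n+2)}\binom{2n}{n}\sim \frac{2}{\sqrt\pi}\,12^n n^{-5/2}.
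\end{equation}
We write $d$ for the graph distance. The ball $B_r(v)$ is the planar map, pointed at $v$, formed by the edges having an endpoint within distance $r-1$ of $v$. The \emph{$r$-deck} of a quadrangulation is the multiset of the isomorphism classes of its balls of radius $r$.

The one-dimensional assembly problem comes from DNA sequencing and was solved in \cite{DFS,AMRW}. Thresholds have since been obtained for random regular graphs~\cite{MS}, for Erd\H os--R\'enyi graphs~\cite{DJM,JKRS} and for random labelings of lattices~\cite{DL}. These works rely on independent edges or labels, or on a locally tree-like structure. Random planar maps have neither feature, and to our knowledge even the order of their threshold was not known.

For a quadrangulation $q$, let $\rec(q)$ be the least $r$ such that every quadrangulation with the same $r$-deck as $q$ is isomorphic to $q$ as an unrooted map. Let $\dis(q)$ be the least $r$ such that the rooted maps $(B_r(v),e)$, where $e$ ranges over all darts and $v$ is the origin of $e$, are pairwise distinct.

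\begin{theorem}\label{main}
Let $\bq_n$ be uniformly distributed over $\cQ_n$, and define $\theta=4.919\ldots$ by
\[
\cosh\theta=34+6\sqrt{33}.
\]
There is a constant $C$ such that, with probability tending to $1$ as $n\to\infty$,
\[
\frac{\log n-2\log\log n}{\theta}\le \rec(\bq_n)\le \frac{\log n}{\theta}+C(\log n)^{14/15}
\]
and
\[
\Big|\dis(\bq_n)-\frac{2\log n}{\theta}\Big|\le C(\log n)^{14/15}.
\]
\end{theorem}

A typical ball of radius $r$ has about $r^4$ edges, which might suggest a threshold of order $(\log n)^{1/4}$. The threshold is instead governed by rare long and thin tubes. If two identical tubes are longer than $2r$, their tips can be exchanged without changing the $r$-deck. By (\ref{count}), a face that has to appear twice costs a factor $1/144$, and $\theta$ is the rate of decay of the two-point function of quadrangulations at this subcritical weight. The theorem also shows that the general bound $\rec\le\dis+1$ of~\cite{MR} is off by a factor $2$.

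The closest earlier result is that of Ding, Jiang and Ma~\cite{DJM} on sparse Erd\H os--R\'enyi graphs, where the obstruction is a pair of identically decorated paths of length $2r$. Our lower bound uses a blocking configuration, in the sense of~\cite{MR}, of the same kind. Most of our work goes into the upper bound. Two isomorphic balls may overlap, and an isomorphism may then translate a tube, reverse it, or rotate it about its axis. Reversals appear at the same radius as disjoint repeats, so no constant factor can be lost in treating overlaps.

We do not expect the error terms to be optimal, and it would be interesting to know whether $\rec(\bq_n)-\theta^{-1}\log n$ is tight. Note also that our balls come with their planar embedding. The problem where they are given as abstract graphs is not addressed here.

Here is the plan of the article. Section~\ref{sec2} collects the facts we need about balls and labeled trees, and states our key estimates on repeated balls. Theorem~\ref{main} is deduced from them in Section~\ref{sec3}. The key estimates are proved in Section~\ref{sec4}.

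\section{Balls and labeled trees}\label{sec2}

Throughout, $N=\log n$ and $n$ is large. The letters $c,C$ and the symbol $O(\cdot)$ refer to absolute positive constants, and ``w.h.p.'' means with probability tending to $1$. Since the law of $\bq_n$ is invariant under uniform re-rooting, the probability that some re-rooting of $\bq_n$ has a given property is at most $4n$ times the probability that $\bq_n$ has it.

\subsection{Repeats}

Let $\alpha$ be the permutation that reverses darts, and let $\sigma$ be the clockwise rotation of darts around their origin. Faces correspond to cycles of $\sigma\alpha$. An isomorphism of maps is a bijection between darts that commutes with $\alpha$ and $\sigma$, and it is induced by a homeomorphism of the sphere.

Let $\varphi:B_r(w)\to B_r(w')$ be an isomorphism of pointed maps between balls of two quadrangulations. It has the following properties.
\begin{enumerate}
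\item[(a)] If $d(w,v)+t\le r$, then $\varphi$ restricts to an isomorphism from $B_t(v)$ onto $B_t(\varphi v)$.
\item[(b)] At vertices within distance $r-1$ of $w$, the map $\varphi$ preserves degrees and commutes with the rotations $\sigma$ of the two quadrangulations. It sends every face having only such vertices to a face.
\item[(c)] If both balls lie in the same quadrangulation and $\varphi$ fixes a dart, then $\varphi$ is the identity.
\end{enumerate}
The first two are immediate, and the third follows from (b) by connectedness.

A \emph{repeat of radius $r$ at $w$} is an isomorphism $B_r(w)\to B_r(w')$, other than the identity, between two balls of the same quadrangulation. The case $w'=w$ is allowed. If there is no such repeat, we say that $w$ is \emph{$r$-unique}. Thus $\dis$ is the least $r$ for which all vertices are $r$-unique. By (a) and (c),
\begin{equation}\label{mono}
\text{if $v$ is $t$-unique and $d(w,v)+t\le r$, then $w$ is $r$-unique.}
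\end{equation}

\subsection{Schaeffer's bijection}

A labeled tree is a rooted plane tree with integer labels on its vertices, which differ by at most $1$ along each edge. We use two forms of Schaeffer's bijection, see \cite{CS,LGM}.

In the first form, $\cQ_n$ corresponds to labeled trees with $n$ edges, root label $1$ and positive labels. The vertices of the tree are those of the quadrangulation other than the origin of the root, and labels are distances from this origin.

In the second form, pointed quadrangulations with $n$ faces and a marked unoriented edge correspond to labeled trees with $n$ edges and root label $0$. If $m$ is the minimal label, a vertex with label $l$ is at distance $l-m+1$ from the distinguished vertex. The root of the tree is the farther endpoint of the marked edge.

In both forms, the edges of the quadrangulation correspond to the corners of the tree: a corner with label $l$ is joined to a vertex with label $l-1$. If $v_0,v_1,\ldots$ are the vertices met along the contour of the tree, and $l_0,l_1,\ldots$ are their labels, then
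\begin{equation}\label{cactus}
d(v_0,v_i)\le l_0+l_i-2\min_{j\le i}l_j+2.
\end{equation}

Give weight $g<1/12$ to each edge of a tree. Let $G$ be the total weight of labeled trees with a given root label, and let $G_\ell$ be that of trees with root label $\ell$ and positive labels. Then $G$ is the smaller root of $G=1+3gG^2$. Bouttier, Di Francesco and Guitter~\cite{BDG} (see also~\cite{BM}) found that
\[
G_\ell=G\,\frac{(1-x^{\ell})(1-x^{\ell+3})}{(1-x^{\ell+1})(1-x^{\ell+2})},\qquad\text{where } x+\frac1x+1=\frac1{gG^2},\quad 0<x<1 .
\]
For $g=1/144$ we get $G=24-4\sqrt{33}$ and $1/(gG^2)=69+12\sqrt{33}$, so that $x=e^{-\theta}$. We will use the fact that
\begin{equation}\label{num}
e^\theta<137<144 .
\end{equation}
Let $\cT^\ell$ be the set of pointed quadrangulations with a marked edge whose two endpoints are at distance at least $\ell$ from the distinguished vertex. Writing $|T|$ for the number of faces, we obtain, for $\ell\ge1$,
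\begin{equation}\label{two}
c\,e^{-\theta\ell}\le \sum_{T\in\cT^\ell}144^{-|T|}=G-G_\ell\le C e^{-\theta\ell}.
\end{equation}

We also need two rough volume estimates.

\begin{lemma}\label{volume}
The following properties hold w.h.p.
\begin{enumerate}
\item[(i)] For every $R\ge1$, every ball of radius $R$ in $\bq_n$ has at most $CR^4N$ edges.
\item[(ii)] Some ball of radius $\lfloor 4N^{4/5}\rfloor$ has at least $N^{3/2}$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $z=1+1/(32R^4)$, and let $z_\ell=z$ for $\ell\le R$ and $z_\ell=1$ otherwise. Give a tree weight $1/12$ per edge and $z_\ell$ per vertex with label $\ell$. The total weights $W_\ell$ of trees with root label $\ell$ and positive labels form the least nonnegative solution of
\[
W_0=0,\qquad W_\ell=z_\ell\sum_{k\ge0}\Big(\frac{W_{\ell-1}+W_\ell+W_{\ell+1}}{12}\Big)^k .
\]
Let $a_\ell=(\ell+R)^{-2}$. For $\ell\ge1$ we have $a_{\ell-1}+a_\ell+a_{\ell+1}\ge 3a_\ell+6a_\ell^2$, hence
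\[
(1-a_\ell)\Big(1+\frac{a_{\ell-1}+a_\ell+a_{\ell+1}}3\Big)\ge 1+a_\ell^2-2a_\ell^3\ge 1+\frac{a_\ell^2}2\ge z_\ell .
\]
This says that $2(1-a_\ell)$ is a supersolution, so $W_1\le2$. If $K_R$ is the number of labels at most $R$ in the tree of $\bq_n$, then (\ref{count}) gives $\E[z^{K_R}]\le Cn^{5/2}$. Thus $K_R\le CR^4N$ outside an event of probability $n^{-3}$. The ball of radius $R$ around the origin of the root has at most $2K_{R+1}$ edges. A union bound over the rootings and over $R\le n+1$ proves (i).

For (ii) we use the second form of the bijection, as we may since all elements of $\cQ_n$ have $n+2$ vertices. Given the shape of the tree, the label increments are independent and uniform on $\{-1,0,1\}$. By Hoeffding's inequality, w.h.p.\ $|l_i|\le N^{4/5}$ for all $i\le N^{3/2}$. By (\ref{cactus}), the edges issued from the corresponding corners lie in the ball of radius $3N^{4/5}+3$ around $v_0$.
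\end{proof}

\subsection{Estimates on repeated balls}

We can now state the two results on which the upper bounds rest. The first says that repeated balls are small.

\begin{proposition}\label{thin}
There is a constant $C_0$ such that w.h.p., whenever $5<r\le N$ and a vertex $w$ of $\bq_n$ is not $r$-unique, the ball $B_{r-5}(w)$ has at most $C_0N$ edges.
\end{proposition}

The second bounds their length, with the sharp constant.

\begin{theorem}\label{key}
W.h.p., whenever $r\le N$ and a vertex $w$ of $\bq_n$ is not $r$-unique, every geodesic of $\bq_n$ that passes through $w$ and is contained in $B_r(w)$ has length at most $2N/\theta+CN^{14/15}$.
\end{theorem}

Both are proved in Section~\ref{sec4}.

\section{Proof of the main theorem}\label{sec3}

We begin with the upper bounds. The following deterministic lemma shows that uniqueness is only needed at vertices that are far from the tips.

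\begin{lemma}\label{assemble}
Let $o$ be an $r$-unique vertex of a quadrangulation $q$. Suppose that, for every geodesic $v_0=o,v_1,\ldots,v_k$, the vertices $v_i$ with $i\le k-r$ are $r$-unique. Then $\rec(q)\le r+1$.
\end{lemma}

Its proof is given at the end of the section. By Lemma~\ref{volume}(ii) and Proposition~\ref{thin}, w.h.p.\ some vertex $o$ is $r_0$-unique, where $r_0=\lfloor4N^{4/5}\rfloor+5$. By Theorem~\ref{key}, there is an integer $r_1=N/\theta+O(N^{14/15})$ such that w.h.p.\ every midpoint of a geodesic of length $2r_1$ is $r_1$-unique. Put $r=r_0+r_1$, and let $v_i$ be as in the lemma. If $i\ge r_1$, then $v_i$ is such a midpoint. If $i<r_1$, then $d(v_i,o)+r_0\le r$. In both cases $v_i$ is $r$-unique by (\ref{mono}), and so is $o$. Hence $\rec(\bq_n)\le r_0+r_1+1$.

By Lemma~\ref{volume}(i), w.h.p.\ every vertex is the starting point of a geodesic of length $\lfloor N\rfloor$. Since $2/\theta<1$, Theorem~\ref{key} also gives $\dis(\bq_n)\le 2N/\theta+O(N^{14/15})$.

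We turn to the lower bounds, and now set $r=\lfloor (N-2\log N)/\theta\rfloor$.

\medskip
\noindent\textbf{First step.} We construct a family of patterns. The set $\cT^{2r+3}$ has at most $12^{k}$ elements with $k$ faces, and none with $k<2r$. By (\ref{two}) and (\ref{num}), there is an integer $s\in[2r,5r]$ such that it has at least $c\,r^{-1}144^se^{-2\theta r}$ elements with $s-2$ faces.

Let $T$ be one of them. Let $a$ be the farther endpoint of the marked edge, and choose an edge $f$ incident to the distinguished vertex. Slit the marked edge, so that $T$ becomes a disc bounded by two edges. Surround this disc by two new edges from $a$ to a new vertex. This creates one face, which we call the collar. Finally, slit $f$ and put in the slit a vertex of degree $1$, attached to one of the two endpoints of $f$. The two choices give two \emph{patterns} $S(T,0)$ and $S(T,1)$. Each is a disc with $s$ faces, bounded by two edges that are both incident to the collar. The endpoints of $f$ are at distance at least $2r+2$ from the boundary.

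The two patterns differ, because they have different numbers of vertices at even distance from $a$. A given pattern comes from at most $2s$ maps $T$. We can therefore select a family $\cT$ of maps $T$ for which all patterns are distinct, and such that, with $\lambda=4n\,12^{-s}$,
\begin{equation}\label{many}
\#\cT\cdot\lambda^2\ge c\,r^{-2}n^2e^{-2\theta r}\ge cN^2 .
\end{equation}
Note that $\lambda\le 4n\,144^{-r}\to0$ by (\ref{num}).

\medskip
\noindent\textbf{Second step.} We count occurrences, that is, discs of a quadrangulation with $n$ faces that are isomorphic to one of these patterns. Two distinct occurrences $\Delta,\Delta'$ have no common face. Otherwise, since they have the same size and $n>2s$, both $\Delta'$ and its complement would contain faces inside and outside $\Delta$. Both are connected in the dual map, so both would contain the collar of $\Delta$, which is absurd.

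An occurrence can be collapsed to a dart with origin $a$. Conversely, a pattern can be inserted at any dart by slitting its edge. Put $b_n=\#\cQ_n/(4n)$. For any $k\le4$ patterns, distinct or not, the expected number of $k$-tuples of distinct occurrences of these patterns in $\bq_n$ is therefore
\[
m_k=\frac{b_{n-ks}}{b_n}\prod_{i=0}^{k-1}\big(4(n-ks)+2i\big)=(1+o(1))\lambda^k .
\]
Let $Z_{T,i}$ be the number of occurrences of $S(T,i)$, and let $X=\sum_{T\in\cT}Z_{T,0}Z_{T,1}$. Then $\E X=\#\cT\, m_2$ and
\[
\E X^2=(\#\cT)^2m_4+\#\cT\,(2m_3+m_2)=(1+o(1))(\E X)^2 .
\]
Let $Y$ be the number of $T\in\cT$ for which both patterns occur. Since $\E[X-Y]\le 2\,\#\cT\, m_3=o(\E X)$, we get from (\ref{many}) that $Y\ge cN^2$ w.h.p.

The same computation for $\sum_TZ_{T,0}(Z_{T,0}-1)$ shows that w.h.p.\ some pattern occurs twice. The two inserted vertices of degree $1$ then have isomorphic balls of radius $2r$. Hence $\dis(\bq_n)>2r$.

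\medskip
\noindent\textbf{Third step.} For each of the $Y$ maps $T$, choose one occurrence of each of its two patterns. Exchanging these two patterns amounts to moving two vertices of degree $1$, and this does not change the $r$-deck. Indeed, a vertex at distance more than $r$ from the endpoints of both copies of $f$ keeps its ball. The balls of the other vertices lie in the interiors of the two patterns, so they are only permuted.

We thus obtain $2^Y$ quadrangulations with the same $r$-deck. Root them at the same dart, on the boundary of a chosen occurrence. They are then pairwise distinct. To see this, follow a root-preserving isomorphism from face to face: since occurrences do not overlap, it must send each chosen occurrence to the one in the same position. As $\bq_n$ has at most $4n<2^Y$ rootings, one of these maps is not isomorphic to $\bq_n$. Hence $\rec(\bq_n)\ge r+1$, which completes the proof of Theorem~\ref{main}.

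\begin{proof}[Proof of Lemma~\ref{assemble}]
Let $q'$ have the same $(r+1)$-deck as $q$. In particular it has the same number of darts. Write $e\sim_t e'$ if the balls of radius $t$ around the origins of the darts $e$ and $e'$, rooted at these darts, are isomorphic. Every dart $e'$ of $q'$ satisfies $e'\sim_{r+1}e''$ for some dart $e''$ of $q$. Consequently, if the origin of a dart $e$ of $q$ is $r$-unique,
\begin{equation}\label{extend}
e\sim_r e'\quad\Longrightarrow\quad e\sim_{r+1}e' .
\end{equation}

Choose a dart $e_o$ at $o$, a dart $e'_o\sim_{r+1}e_o$ of $q'$, and a spanning tree of $q$ made of geodesics from $o$. For $v\ne o$, let $e_v$ be the dart from $v$ to its parent $p$. Write $e_v=\alpha\sigma^je_p$ with $0\le j<\deg p$, and define inductively $e'_v=\alpha\sigma^je'_p$. Let $v_0,\ldots,v_k=v$ be the branch from $o$ to $v$. By (a), (b) and (\ref{extend}), we get by induction that $e_{v_i}\sim_{r+1}e'_{v_i}$ for $i\le\max(0,k-r)$. The last of these balls shows, by (b), that the origin of $e'_v$ has the same degree as $v$.

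We can thus define a map $\psi$ on darts by $\psi(\sigma^je_v)=\sigma^je'_v$. It commutes with $\sigma$. Call an edge good if $\psi\alpha e=\alpha\psi e$ for one of its darts $e$, and hence for both. The edges of the spanning tree are good. The other edges form a spanning tree of the dual map, which we root arbitrarily and explore from its leaves. At each step we meet a face $e,\pi e,\pi^2e,\pi^3e$, where $\pi=\sigma\alpha$, whose last three darts are known to lie on good edges. Then $\psi e=\pi^3\psi(\pi e)$. Since $\pi^4$ is the identity in $q'$, we get $\pi\psi e=\psi\pi e$, so the edge of $e$ is good as well.

Therefore $\psi$ commutes with $\alpha$ and $\sigma$. It is onto because $q'$ is connected, and so it is an isomorphism.
\end{proof}

\section{The structure of repeated balls}\label{sec4}

In this section we prove Proposition~\ref{thin} and Theorem~\ref{key}.

\subsection{A preliminary estimate}

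We use the vertices of degree $1$ as a source of independence.

\begin{proof}[Proof of Proposition~\ref{thin}]
Call a vertex pendant if it has degree $1$, and a face pendant if it is incident to such a vertex. When there are at least two faces, a pendant face is enclosed by two parallel edges. We may ignore the $O(2^n)$ elements of $\cQ_n$ whose faces are all pendant. In any other quadrangulation $q$ with at least two faces, the edges joining non-pendant vertices are grouped into bundles. A bundle is a maximal sequence of parallel edges, possibly a single one, separated by pendant faces. Collapsing each bundle to one edge gives a quadrangulation $q^-$.

Each dart $a$ of $q^-$ carries a word $\omega(a)$ on two letters. It lists the pendant faces of the bundle in clockwise order, and records whether their pendant vertex is attached to the origin of $a$ or to its end. The word $\omega(\alpha a)$ is obtained by reversing $\omega(a)$ and exchanging the letters. The only other constraint is that the word of an edge incident to a pendant vertex of $q^-$ is nonempty.

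Give weight $12^{-|q|}$ to each such $q$ rooted at the first dart of a bundle. This is a finite measure by (\ref{count}). Under it, and conditionally on $q^-$, the words of the different edges are independent, each allowed word $\omega$ having probability proportional to $12^{-|\omega|}$. In particular there is a constant $p<1$ such that, for any two distinct darts $a,a'$, the event $\omega(a)=\omega(a')$ has conditional probability at most $p$. This includes the case $a'=\alpha a$, where words of length $1$ violate the equality.

Now let $\varphi$ be a repeat of radius $r>3$ at a non-pendant vertex $w$, and root $q$ at $w$ as above. Let $D$ be the set of darts of $q^-$ whose origin is within distance $r-3$ of $w$. By (b), $\varphi$ induces an injection $\tau$ from $D$ to the darts of $q^-$ which preserves words, and which commutes with $\sigma$ and $\alpha$ within $D$. It has no fixed point by (c). Given $q^-$, it is determined by $r$ and by the image of the root, which leaves $O(n^2)$ possibilities when $|q^-|\le n$. The number of edges of $B_{r-3}(w)$ is at most
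\[
\Sigma=\sum_{a\in D}(1+2|\omega(a)|).
\]

Fix $q^-$, $r$ and $\tau$. Each edge is involved in at most four of the equations $\omega(a)=\omega(\tau a)$, $a\in D$. So at least $\#D/7$ of them involve disjoint sets of edges, and they all hold with probability at most $p^{\#D/7}$. For a constant $z>1$ close enough to $1$, the conditional expectation of $z^{2\Sigma}$ is at most $p^{-\#D/7}$. By the Cauchy--Schwarz inequality, the conditional probability that all equations hold and $\Sigma\ge C_0N$ is at most $z^{-C_0N}$.

Passing to the uniform measure costs a factor $O(n^{5/2})$, and re-rooting costs $4n$. So, for $C_0$ large, w.h.p.\ all these balls $B_{r-3}(w)$ have at most $C_0N$ edges. If $w$ is pendant, we apply this to its neighbor, with radius $r-1$.
\end{proof}

\subsection{Redundant systems of annuli}

An \emph{annulus} of a quadrangulation is the closed region between two vertex-disjoint simple cycles. Its \emph{length} is the distance between the two cycles, which is the same in the annulus as in the whole map. Its \emph{perimeter} is the sum of their lengths. We also view it as a planar map with two boundary faces. It is \emph{symmetric} if it has a nontrivial automorphism preserving each of these faces.

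A \emph{redundant system} is a family of annuli with disjoint interiors, each of which is symmetric or isomorphic to another member of the family. Its length and its perimeter are the sums of those of its members.

\begin{proposition}\label{redundant}
Let $j\in\{1,2\}$. W.h.p., every redundant system of $\bq_n$ with perimeter at most $N^{9/10}$, whose members can be distributed among $j$ balls of radius $3N$ containing them, has length at most $2jN/\theta+N^{14/15}$.
\end{proposition}

\begin{proof}
Let $\mathcal A(p,p',\ell)$ be the set of annuli of length $\ell$ whose first and second boundaries have lengths $p$ and $p'$, with a marked dart on each boundary. Both $p$ and $p'$ are even.

Close each boundary by a new vertex, joined to every second boundary vertex. Mark an edge at the first new vertex and distinguish the second. This adds $(p+p')/2$ faces and gives an element of $\cT^\ell$, from which the annulus is recovered up to $O(pp')$ choices. By (\ref{two}), for every $k\ge2$,
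\begin{equation}\label{copies}
\sum_{A\in\mathcal A(p,p',\ell)}12^{-k|A|}\le\Big(\sum_{A\in\mathcal A(p,p',\ell)}144^{-|A|}\Big)^{k/2}\le\big(C^{p+p'}e^{-\theta\ell/2}\big)^k .
\end{equation}

Next let $A$ be symmetric. A nontrivial automorphism of a planar map is a rotation with exactly two invariant cells (see~\cite{Li}), which here are the boundary faces. So $A$ is the $k$-fold cyclic cover, for some $2\le k\le p$, of a planar map with $m=|A|/k$ faces of degree $4$ and two faces of degrees $p/k$ and $p'/k$. This quotient has $m+(p+p')/2k$ vertices. It has more than $\ell$ vertices, since the distance to the first boundary is invariant. Hence $m\ge\ell-p-p'$.

By Tutte's slicing formula \cite{Tu1,CF}, the number of planar maps with $E$ edges and $F$ labeled faces of degrees $d_1,\ldots,d_F$, at most two of which are odd, with a marked corner in each face, is
\[
\frac{(E-1)!}{(E-F+2)!}\prod_{i=1}^F\frac{d_i!}{\lfloor d_i/2\rfloor!\,\lfloor (d_i-1)/2\rfloor!}.
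\]
Dividing by $m!\,4^m$, we find at most $3^m\binom EmC^{p+p'}$ possible quotients, where $E=2m+(p+p')/2k$. Since $\binom Em\le2^E$, we obtain from (\ref{num})
\begin{equation}\label{sym}
\sum_{A\in\mathcal A(p,p',\ell)\text{ symmetric}}12^{-|A|}\le C^{p+p'}\sum_{m\ge\ell-p-p'}12^{m}\,12^{-2m}\le C^{p+p'}e^{-\theta\ell/2},
\end{equation}
with a larger $C$ on the right.

For all even $p,p'$, fix a standard annulus with these boundary lengths, marked darts, and $O(p+p')$ faces. Consider a quadrangulation $q$ with $n$ faces that satisfies Lemma~\ref{volume}(i), and a system $A_1,\ldots,A_m$ in $q$ that violates the proposition. Put $P=N^{9/10}$, so that $m\le P$. Order and mark the boundaries consistently within each isomorphism class, and root $q$ at the first mark of $A_1$. Replace each $A_i$ by a standard annulus, matching the marks. We get a rooted quadrangulation $\tilde q$ with
\[
\tilde n=n-\sum_i|A_i|+O(P)\ge n/2
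\]
faces. By (\ref{count}), $\#\cQ_{\tilde n}/\#\cQ_n\le C^P\prod_i12^{-|A_i|}$. The map $q$ is determined by $\tilde q$, the positions of the first marks in $\tilde q$, and one marked annulus for each class.

Two marks assigned to the same ball are within distance $6N+O(P)\le7N$ in $\tilde q$. Conversely, two vertices common to $q$ and $\tilde q$ that are within distance $7N$ in $\tilde q$ are within distance $42N^2$ in $q$. By Lemma~\ref{volume}(i), at most $N^{10}$ darts of $\tilde q$ start within distance $7N$ of a mark. Given $\tilde q$, there are thus at most $(Cn)^{j-1}N^{10m}$ possible positions for the marks.

There are $N^{O(P)}$ choices for $m$, the classes, the assignment to balls, the boundary lengths and the lengths. For each choice we sum over the annuli, using (\ref{copies}) for classes with $k\ge2$ members and (\ref{sym}) for singletons. With the factor $4n$ for re-rooting, the probability that $\bq_n$ is such a map $q$ is at most
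\[
n^jN^{O(P)}\exp\Big(-\frac\theta2\Big(\frac{2jN}\theta+N^{14/15}\Big)\Big)=\exp\Big(O(N^{9/10}\log N)-\frac\theta2N^{14/15}\Big),
\]
which tends to $0$.
\end{proof}

\subsection{Technical lemmas}

It remains to extract a long redundant system from a repeat. This part is deterministic. We set
\[
u=\lfloor N^{1/15}\rfloor,\qquad\text{so that}\quad u^{14}\le N/u=O(N^{14/15}).
\]

Let $\mathcal O$ be a set of vertices of a quadrangulation, with diameter $\delta\le2u^{14}$. Call $h(v)=d(\mathcal O,v)$ the height of $v$. Let $\rho>\delta$ be an integer, and assume that the map $H=\bigcup_{v\in\mathcal O}B_\rho(v)$ has at most $C_0N$ edges.

For $t>\delta$, let $F_t$ be the union of the closed faces having a vertex of height less than $t$. These faces are connected in the dual map. The boundary of a component of the complement of $F_t$ is therefore a minimal cut of the dual, that is, a simple cycle. We call these components \emph{$t$-discs}. Their boundaries are edge-disjoint, and the vertices on them have height $t$ or $t+1$. Every vertex of height at least $t+2$ lies in a $t$-disc, and for $t'\ge t+2$ the closure of a $t'$-disc is contained in a $t$-disc.

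For $i\ge1$, choose $t_i\in[iu^3,iu^3+u^2)$ so as to minimize the number of edges of $H$ whose endpoints both have height $t_i$ or $t_i+1$. These numbers add up to $O(N/u^2)$. Suppose that $\delta+2u^4<t_i\le\rho-u^4$. Let $D$ be a $t_i$-disc whose boundary has length at most $u^4$, and suppose that exactly one of the $t_{i+1}$-discs in $D$, say $D'$, contains a vertex of height $t_i+u^4$. Then we call the annulus $\overline D\setminus D'$ a \emph{block}, and $\partial D$ its outer cycle.

\begin{lemma}\label{blocks}
\begin{enumerate}
\item[(i)] Blocks have disjoint interiors and total perimeter $O(N/u^2)$, and their vertices have height less than $\rho$. Every automorphism of $H$ that preserves $\mathcal O$ permutes the blocks.
\item[(ii)] Let $\gamma$ be a geodesic indexed by an integer interval $I\subset[-\rho,\rho]$, with $0\in I$ and $\gamma(0)\in\mathcal O$. There are disjoint intervals $J\subset I$, with $u^3/2\le\#J\le2u^3$, which cover all but $O(N/u)$ points of $I$, and distinct blocks $A_J$ of length at least $\#J-1$.
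\item[(iii)] Suppose also that $\mathcal O=\{\gamma(0)\}$. Then the outer cycle of $A_J$ contains $\gamma(m)$ for some $m\in J$, and separates $\gamma(s)$ from $\gamma(s')$ whenever $s<m-1$ and $s'>m+1$. For every $s\in J$, each vertex of $A_J$ is joined to $\gamma(s)$ by a path in $H$ of length at most $4u^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A geodesic from a vertex of a $t$-disc to $\mathcal O$ stays in the disc as long as its height exceeds $t+1$. So a $t_{i+1}$-disc containing a vertex of height at least $t_i+u^4$ contains vertices of all heights from $t_{i+1}+2$ to $t_i+u^4$. It follows that the vertices of a block $\overline D\setminus D'$ have height less than $t_i+u^4$. It also follows that the interior of a block of higher level lies in $D'$ or outside $D$. The perimeter bound comes from the choice of the $t_i$. Finally, the construction only depends on the pair $(H,\mathcal O)$. This proves (i).

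Let $z=\gamma(\max I)$, so that $h(z)\ge\max I-\delta$. Let $D_i$ be the $t_i$-disc containing $z$, and consider the indices with $\delta+2u^4<t_i\le h(z)-u^4$. If $\overline{D_i}\setminus D_{i+1}$ is not a block, then either $\partial D_i$ is longer than $u^4$, or the interior of this annulus contains at least $u^4/2$ vertices of $H$. This happens for $O(N/u^4)$ indices. For the other indices, put $J=[t_i,t_{i+1})$ and $A_J=\overline{D_i}\setminus D_{i+1}$. Proceed symmetrically on the negative half of $\gamma$. The number of points of $I$ left uncovered is $O(\delta+u^4+N/u)=O(N/u)$.

The positive half of $\gamma$ meets the outer cycle $\partial D_i$ of each of its blocks. The negative half does not, since the two meeting points would be at distance at least $2t_i>u^4$. So the two halves give distinct blocks, which proves (ii).

In case (iii) we have $h(\gamma(s))=|s|$. So $\gamma$ can meet $\partial D_i$ only at times $t_i$ and $t_i+1$, and it is outside $\overline{D_i}$ before these times and inside $D_i$ afterwards. To go from a vertex of $A_J$ to $\gamma(s)$, descend to the outer cycle, follow this cycle to $\gamma(m)$, and then follow $\gamma$. This takes at most $2u^4+2u^3$ steps.
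\end{proof}

The next lemma deals with isomorphisms that move points by a large amount. As for overlapping repeats in random words (compare~\cite{AMRW}), half of the matching conditions can be made to involve disjoint pieces.

\begin{lemma}\label{pairing}
Let $\psi:B_\rho(w)\to B_\rho(w')$ be an isomorphism between two balls of the same quadrangulation, with at most $C_0N$ edges. Let $\gamma$ be a geodesic indexed by $I\subset[-\rho,\rho]$, with $\gamma(0)=w$. Let $E\subset I$ be such that $d(\gamma(s),\psi\gamma(s))\ge u^6$ for all $s\in E$. Then there is a redundant system with length at least $\#E-O(N/u)$ and perimeter $O(N/u^2)$. It consists of annuli of $B_\rho(w)$, each lying within distance $4u^4$ of a point of $\gamma(E)$, and of their images under $\psi$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{blocks} with $\mathcal O=\{w\}$. By (b), the image of a block is an annulus isomorphic to it.

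We first check that $\psi\gamma$ is a geodesic, except possibly near its ends. If the positive half of $\gamma$ has a block, let $\Gamma$ be the outer cycle of the first one, let $t_i$ be its level, and put $t_*=t_i+1$. Otherwise put $t_*=\max I$. In both cases $t_*=O(N/u)$. Let $I'=I\cap[-\rho+t_*,\rho-t_*]$.

Since $\psi$ preserves distances to the center, each half of $\psi\gamma$ is a geodesic. Suppose that a path of length less than $t+t'$ joins $\psi\gamma(t)$ to $\psi\gamma(-t')$, where $t,t'>0$ and $t,-t'\in I'$. Let $k$ be its maximal distance from $w'$. If $t\le t_*$, then $(k-t)+(k-t')<t+t'$ gives $k<\rho$. If $t>t_*$, the path must meet $\psi(\Gamma)$, which lies within distance $t_*$ of $w'$. If the maximum is attained before this meeting, then
\[
(k-t)+(k-t_*)+(t'-t_*)<t+t',
\]
so $k<t+t_*\le\rho$. If it is attained afterwards, we get $k<t'+t_*\le\rho$ in the same way. Hence the path lies in $B_\rho(w')$, and its preimage contradicts the fact that $\gamma$ is a geodesic. So $\psi\gamma$ is a geodesic on $I'$.

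Keep the blocks $A_J$ such that $J$ meets $E\cap I'$, and choose for each of them a base time in this intersection. Their total length is at least $\#E-O(N/u)$. Say that a pair $(s,t)$ of base times is a conflict if the block of $s$ shares a face with the image of the block of $t$. If there is no conflict, we are done. For a conflict we have $d(\gamma(s),\psi\gamma(t))\le8u^4$, and hence $|s-t|\ge u^6-8u^4$. As $\gamma$ and $\psi\gamma$ are geodesics, any two conflicts satisfy
\[
\big|\,|s-s'|-|t-t'|\,\big|\le16u^4 .
\]
Comparing each conflict with those having the smallest and the largest $t$, we find an isometry $f$ of $\mathbb R$ such that $|s-f(t)|\le32u^4$ for all conflicts. This isometry is a reflection, or a translation by at least $u^6/2$.

Color the line with two colors that are exchanged by $f$. We use two half-lines for a reflection, and alternating intervals for a translation. Discard the blocks whose base time is within $32u^4$ of a change of color, which costs $O(N/u^2)$ in our lower bound on the length. There is no conflict between two remaining base times of the same color. The blocks of the color with the larger total length, together with their images, form the required system.
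\end{proof}

\subsection{Proof of the bound on geodesics}

We now prove Theorem~\ref{key}, arguing on the events of Propositions~\ref{thin} and~\ref{redundant}. Let $\varphi:B_r(w)\to B_r(w')$ be a repeat with $r\le N$. Let $\gamma$ be a geodesic indexed by $I\subset[-r,r]$, with $\gamma(0)=w$. We may assume that $r>5$. After decreasing $r$ by $5$ and shortening $\gamma$ accordingly, we may also assume that $B_r(w)$ has at most $C_0N$ edges.

Suppose first that $d(w,w')>2r$. The blocks of Lemma~\ref{blocks} and their images form a redundant system contained in two balls, with length at least $2\,\#I-O(N/u)$ and perimeter $O(N/u^2)=o(N^{9/10})$. Proposition~\ref{redundant} with $j=2$ gives the result.

From now on $d(w,w')\le2r$, so both balls lie within distance $3N$ of $w$. By Proposition~\ref{redundant} with $j=1$, it is enough to find in their union a redundant system with length at least $\#I-O(N/u)$ and perimeter $O(N/u^2)$. Put
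\[
S=\{s\in I: d(\gamma(s),\varphi\gamma(s))<u^6\}.
\]
If $S$ is contained in an interval of length $C_1N/u$, where $C_1$ is a large constant, we apply Lemma~\ref{pairing} with $E=I\setminus S$. So we assume that $a=\min S$ and $b=\max S$ satisfy $b-a>C_1N/u$.

\medskip
\noindent\textbf{First step.} We find a ball around the middle of $\gamma([a,b])$ on which $\varphi$ can be iterated. By Lemma~\ref{blocks}, there is a cycle $\Gamma$ of length at most $u^4$ that separates $\gamma(a)$ from $\gamma(b)$ and passes through a vertex $v=\gamma(m)$ with $|m-(a+b)/2|=O(N/u)$. The constant here does not depend on $C_1$. So, if $C_1$ is large,
\[
\rho:=\min(m-a,b-m)\ge10u^{14},\qquad 2\rho=b-a-O(N/u).
\]
Go from $\gamma(a)$ to $\varphi\gamma(a)$ by a geodesic, then along $\varphi\gamma$ to $\varphi\gamma(b)$, and then to $\gamma(b)$ by a geodesic. This path meets $\Gamma$. The two geodesics are too short to reach $\Gamma$, so it does so at a vertex $\varphi\gamma(t)$ with $a\le t\le b$. The triangle inequality gives
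\[
m-a\le u^6+(t-a)+u^4,\qquad b-m\le u^6+(b-t)+u^4 .
\]
Hence $|t-m|\le u^6+u^4$, and $d(v,\varphi v)\le2u^6$.

Note that $d(w,v)+\rho\le r$. Put $B=B_\rho(v)$ and $\rho'=\rho-4u^{14}$. By (a) and induction, for $1\le k\le u^8$ the vertex $v_k=\varphi^kv$ is well defined, $d(v_{k-1},v_k)\le2u^6$, and $\varphi^k$ is an isomorphism from $B_{\rho'}(v)$ onto $B_{\rho'}(v_k)$. All these balls are contained in $B\cap\varphi(B)$.

\medskip
\noindent\textbf{Second step.} We find in $B\cap\varphi(B)$ a redundant system with length at least $b-a-O(N/u)$ and perimeter $O(N/u^2)$. There are two cases.

Suppose that $\varphi^k$ fixes a dart of $B_{\rho'}(v)$ for some $1\le k\le u^8$. By (c) we have $v_k=v$. The set $\mathcal O=\{v_0,\ldots,v_{k-1}\}$ has diameter at most $2u^{14}$, and $\varphi$ restricts to an automorphism of $H=\bigcup_{i<k}B_{\rho'}(v_i)$ that preserves $\mathcal O$. By Lemma~\ref{blocks}(i), $\varphi$ permutes the corresponding blocks. A block sent to itself is symmetric, because $\varphi$ preserves heights and fixes no dart. So these blocks form a redundant system. Lemma~\ref{blocks}(ii), applied to $\gamma(m+\cdot)$ on $[-\rho',\rho']$, gives the required length.

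Suppose now that there is no such $k$. Then for every dart $e$ of $B_{\rho'}(v)$, the darts $\varphi^ke$, $1\le k\le u^8$, are distinct. For $|s-m|<\rho'$, the number of $k$ such that
\begin{equation}\label{slow}
d(\gamma(s),\varphi^k\gamma(s))<u^6
\end{equation}
is therefore at most the number of darts starting within distance $u^6$ of $\gamma(s)$. These darts belong to $B$, and each of them is counted for at most $2u^6+1$ values of $s$. So (\ref{slow}) holds for $O(Nu^6)$ pairs $(s,k)$. Hence there is a $k$ for which it holds for only $O(N/u^2)$ values of $s$. Lemma~\ref{pairing}, applied to $\psi=\varphi^k$ on $B_{\rho'}(v)$, gives the required system.

\medskip
\noindent\textbf{Third step.} Finally, apply Lemma~\ref{pairing} to $\varphi$ on $B_r(w)$, with $E=I\setminus[a-5u^4,b+5u^4]$. This gives a redundant system of length at least $\#I-(b-a)-O(N/u)$, made of blocks and their images. Since $\gamma$ is a geodesic, these blocks have no vertex in $B$. Since $\varphi$ is injective, their images have no vertex in $\varphi(B)$. So this system is disjoint from that of the second step. The union of the two has length at least $\#I-O(N/u)$ and perimeter $O(N/u^2)$, and Theorem~\ref{key} follows. \qed

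\end{document}
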